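\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\nin}{\noindent}
\newcommand{\h}{\hbar}
\newcommand{\p}{\partial}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\q}{{\mathbf q}}
\newcommand{\f}{{\mathbf f}}
\newcommand{\g}{{\mathbf g}}
\newcommand{\s}{{\mathbf s}}
\newcommand{\cc}{{\mathbf c}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\sdet}{\operatorname{sdet}}
\newcommand{\Tdv}{\operatorname{Td}^{\vee}}

\begin{document}

\title{Quantum Riemann -- Roch in two steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum Riemann -- Roch theorem of Coates and Givental computes the
Gromov -- Witten invariants of a projective manifold twisted by a
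multiplicative characteristic class. Its formula contains two exponentials of
quantized hamiltonians and two scalar factors.

We give a short proof of the exact formula (Theorem 1), in all genera and
including the $S^1$-equivariant case, by performing the twisting in two steps.
Each step produces one exponential and one scalar, and both rest on the same
identity (Lemma 2), a string equation with coefficients. The proof needs no
Todd classes of marked points, no case-by-case matching of Bernoulli numbers,
and no commutation relations between quantized operators.
\end{abstract}

\maketitle

\nin {\bf Introduction.}
Mumford's relation $12\,c_1({\mathbb E})=\kappa_1+\delta$ for the Hodge bundle
\cite{Mu} can be read \cite{FP} as a differential equation. If $\D$ generates
the $\psi$-integrals over Deligne -- Mumford spaces with the weight
$e^{s\,c_1({\mathbb E})}$, then
\[ 12\,\frac{\p \D}{\p s}=
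\Big(\frac{\p}{\p t_2}-\sum_k t_k\frac{\p}{\p t_{k+1}}\Big)\D
+\frac{\h}{2}\,\frac{\p^2\D}{\p t_0^2}. \]
The vector field comes from $\kappa_1$, and the second derivative from the
boundary $\delta$.

The main theorem of Coates and Givental \cite[Theorem 1]{CG} extends this to
stable maps into any projective manifold $X$, weighted by any invertible
multiplicative class $\cc$ of the index bundle $E_{g,n,d}$ of a vector bundle
$E$ on $X$. Their quantum Serre and Lefschetz theorems are deduced from it, and
we do not revisit those deductions.

The proof in \cite{CG} is a verification. One differentiates the expected
answer in the parameters of $\cc$, expands the Chern character of $E_{g,n,d}$
into contributions of smooth points, marked points and nodes, and compares the
terms with $B_0$, with $B_1$ and with $B_{2m}$ in three separate computations.
The two exponentials in the answer need not commute, so a cocycle appears and
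has to be matched with a twisted integral in genus $1$. The later proofs and
extensions known to us \cite{Co,Ts,To,Cai} follow the same scheme.

Here we factor the twisting class instead:
\[ \cc(E_{g,n,d})=e^{\kappa}\,e^{\eta}, \]
where $\kappa$ is the integral along the curve of a cohomology class of $X$.
Each factor is compatible with forgetting points and with gluing. We can
therefore turn on $e^{\kappa}$ first and $e^{\eta}$ afterwards. This gives two
linear differential equations whose operators do not depend on time. Their
solutions are the two exponentials of the theorem, in the required order and
with the required scalars. Marked points enter only through one difference
quotient (Lemma 2), which serves both steps and all Bernoulli numbers at once.

The plan of turning the Grothendieck -- Riemann -- Roch formula into a
differential equation is due to Faber and Pandharipande \cite{FP}, and its
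expression by quantized hamiltonians to Givental \cite{Gi}. We keep both.
Besides classical intersection theory, we quote only the standard properties of
{\em untwisted} Gromov -- Witten theory listed in Section 1. Mumford's
calculation is carried out in the Appendix, and further debts are recorded in
Section 7.

\bigskip

\nin {\bf 1. Stable maps and potentials.}
Let $X$ be a connected complex projective manifold of dimension $D$, with Chern
classes $c_i=c_i(T_X)$. Let $H=H^*(X;\QQ)$, with the pairing $(b,b')=\int_Xbb'$.
The tensor $\sum\phi_\alpha\otimes\phi^\alpha$ inverse to the pairing is the
class of the diagonal. Odd classes are given odd coordinates, and the Koszul
sign rule is understood.

We write $X_{g,n,d}$ for the moduli stack of stable maps, $[X_{g,n,d}]$ for its
virtual class, and $\pi$ for its universal curve. Let $K$ be the first Chern
class of the relative dualizing sheaf $\omega$ of $\pi$, {\em without} poles at
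the marked points. Classes on $X$ are pulled back to the universal curve by the
universal map $\ev$, usually without notice. On cohomology, $\pi_*$ is
integration along the fibers. It comes from the trace $R^2\pi_*\QQ\to\QQ$, which
adds up the integrals over the components of a fiber. It commutes with base
change and satisfies $\pi_*(b)\cap\xi=\pi_*(b\cap\pi^*\xi)$; see \cite{KK}.

For $\bt(z)=\sum t_kz^k\in H[z]$ put $\bt(\psi_i)=\sum\ev_i^*(t_k)\psi_i^k$,
where $\psi_i$ is the cotangent class at the $i$-th marked point. A system
$w=(w_{g,n,d})$ of even cohomology classes has the potential
\[ \F_w(\bt)=\sum_{g,n,d}\frac{\h^{g-1}Q^d}{n!}
\int_{[X_{g,n,d}]}w_{g,n,d}\ \prod_{i=1}^n\bt(\psi_i). \]

We use the following facts (see \cite{B,BM,W} and
\cite[Introduction and Section 1]{FP}).

\smallskip

(i) {\em Forgetting.} Apart from $X_{0,3,0}$ and $X_{1,1,0}$, every
$X_{g,n+1,d}$ is the universal curve over $X_{g,n,d}$, and
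$[X_{g,n+1,d}]=\pi^*[X_{g,n,d}]$. The marked points form disjoint divisors
$D_1,\dots,D_n$ in it, and
\[ K=\psi_{n+1}-\textstyle\sum_i D_i,\qquad \pi^*\psi_i=\psi_i-D_i .\]
On $D_i\cong X_{g,n,d}$ the classes $\psi_i,\ \psi_{n+1},\ D_i$ restrict to
$0,\ 0,\ -\psi_i$, and $\ev$ restricts to $\ev_i$.

\smallskip

(ii) {\em Gluing.} Let $\nu:N\to X_{g,n,d}$ parametrize stable maps with a
chosen node and an ordering of its branches, and let $x,y$ be the cotangent
classes of the branches. The map $\nu$ is pulled back from the corresponding map
to the smooth stack ${\mathfrak M}_g$ of nodal curves, which defines a Gysin map
$\nu^!$. Normalization at the node embeds $N$ in the disjoint union of
$X_{g-1,n+2,d}$ and the products $X_{g_1,n_1+1,d_1}\times X_{g_2,n_2+1,d_2}$,
one for each ordered splitting of the genus, the marked points and the degree.
The classes $x,y$ become the $\psi$-classes at the two new points, and
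$\nu^![X_{g,n,d}]$ pushes forward to the virtual class with
$\sum\phi_\alpha\otimes\phi^\alpha$ inserted at these points.

\smallskip

(iii) {\em The two exceptions.} We have $X_{0,3,0}=X$ with its fundamental
class. We have $X_{1,1,0}=X\times\M_{1,1}$ with virtual class dual to
$c_D-\psi_1c_{D-1}$, and $\int_{\M_{1,1}}\psi_1=1/24$.

\bigskip

\nin {\bf 2. Quantized operators.}
Following \cite{Gi}, give $H[z,z^{-1}]$ the symplectic form
$\Omega(\f,\g)=\Res_{z=0}(\f(-z),\g(z))\,dz$ and the Darboux coordinates
\[ \f=\q(z)+\sum_{k\ge0}p_k(-z)^{-1-k},\qquad \q(z)=\sum_{k\ge 0}q_kz^k .\]
Let $T(z)$ be odd in $z$, with coefficients in $H^{even}$. Multiplication by $T$
has the hamiltonian
\[ \tfrac12\,\Omega(T\f,\f)=-\tfrac12\Res\,(T(z)\f(-z),\f(z))\,dz .\]
The operator $\widehat T$ is obtained from it by the rules $qq\mapsto qq/\h$,
$qp\mapsto q\,\p_q$, $pp\mapsto\h\,\p_q\p_q$. For $T=a/z$ and for
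$T=A(z)=\sum_{k>0}A_kz^k$ the hamiltonians are respectively
\[ -\tfrac12(aq_0,q_0)-\sum_k(p_k,aq_{k+1}),\qquad
-\sum_{i,k}(p_{i+k},A_kq_i)+\tfrac12\sum_{i,j}(-1)^i(A_{i+j+1}p_i,p_j). \]
Let $\p_{\g}$ be the derivative in $\q$ along the vector $\g$, and let
$[\ \cdot\ ]_+$ discard negative powers of $z$. For $V=\sum V_{ij}x^iy^j$ with
$V_{ij}\in H^{even}$ put
$V(\p,\p)=\sum\p_{V_{ij}\phi_\alpha z^i}\,\p_{\phi^\alpha z^j}$. Then
\begin{align}
\widehat{a/z}&=-\p_{[a\q/z]_+}-\frac{(aq_0,q_0)}{2\h}, \label{low}\\
\widehat A&=-\p_{A\q}+\frac{\h}{2}\,V(\p,\p),\qquad
V(x,y)=\frac{A(x)+A(y)}{x+y}. \label{up}
\end{align}
Nothing else about quantization will be needed.

\bigskip

\nin {\bf 3. Quantum Riemann -- Roch.}
Let $E$ be a holomorphic vector bundle on $X$, and let
$E_{g,n,d}=R\pi_*\ev^*E\in K^0(X_{g,n,d})$. Let
$\cc(\cdot)=\exp\sum_{k\ge0}s_k\ch_k(\cdot)$, where $\s=(s_0,s_1,\dots)$ are
indeterminates. We allow $S^1$ to act on $E$ by scalars. In that case $\ch$
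stands everywhere for the equivariant character $e^{\lambda}\ch$, where
$\lambda$ has complex degree $1$, and the scalars are extended to
$\QQ[\lambda]$. The proof is the same in both cases.

The twisted total descendent potential is
\[ \D_{\s}(\q)=\exp\F_w(\bt),\quad\text{where}\quad
w_{g,n,d}=\cc(E_{g,n,d}),\quad \q(z)=\sqrt{\cc(E)}\,(\bt(z)-z). \]
It is a formal series in $Q$, $\s$ and the coordinates of $\q+z$, whose
coefficients are Laurent series in $\h$. All identities below hold in this ring.
At $\s={\mathbf 0}$ we get the untwisted potential $\D_{\mathbf 0}$. Put
\begin{gather*}
\sigma=\sum_{l\ge0}s_l\ch_l(E)=\ln\cc(E),\qquad a=\sum_{l>0}s_{l-1}\ch_l(E),\\
A(z)=\sum_{m>0}\sum_{l\ge0}s_{2m-1+l}\,\frac{B_{2m}}{(2m)!}\,\ch_l(E)\,z^{2m-1},
\end{gather*}
where $B_{2m}$ are the Bernoulli numbers.

\medskip

{\bf Theorem 1} (Coates -- Givental).
\[ \exp\Big\{-\frac1{24}\int_Xa\,c_{D-1}\Big\}\
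\big(\sdet\sqrt{\cc(E)}\big)^{-\frac1{24}}\ \D_{\s}\ =\
\exp\big(\widehat A\,\big)\ \exp\big(\widehat{a/z}\big)\ \D_{\mathbf 0}. \]

\medskip

{\em Remark.} Multiplication by $\sigma$ on $H$ is a scalar plus a nilpotent
operator, and the super-dimension of $H$ is $\int_Xc_D$. Hence
\begin{equation}\label{sdet}
\big(\sdet\sqrt{\cc(E)}\big)^{\frac1{24}}
=\exp\Big\{\frac1{48}\int_X\sigma\,c_D\Big\}.
\end{equation}

\bigskip

\nin {\bf 4. Two twistings.}
On each $X_{g,n,d}$ introduce the classes
\[ \kappa=\pi_*(a),\qquad \eta=\ln\cc(E_{g,n,d})-\kappa,\qquad
w=e^{u\kappa+v\eta}, \]
where $u,v$ are scalar parameters. From now on $w$ has this meaning. Define
\begin{equation}\label{Duv}
\D_{u,v}(\q)=\exp\F_w(\bt),\qquad \q=e^{v\sigma/2}(\bt-z).
\end{equation}
Its coefficients are polynomials in $u$ and $v$. We shall travel from
$\D_{0,0}=\D_{\mathbf 0}$ to $\D_{1,1}=\D_{\s}$ by way of $\D_{1,0}$.

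\medskip

{\bf Lemma 1.} {\em
{\rm (a)} $\pi^*w_{g,n,d}=w_{g,n+1,d}$.

{\rm (b)} $\nu^*w$ is $e^{-v\sigma}$, evaluated at the node, times the class $w$
of the normalized map (a product of two such classes if the node separates).

{\rm (c)} In degree $d=0$ we have $\kappa=0$. Moreover $w=e^{v\sigma}$ on
$X_{0,3,0}$, and $w=1$ on $X\times\{point\}\subset X_{1,1,0}$.}

\medskip

{\em Proof.} Forgetting a point changes the family of curves by a map $\rho$
contracting spheres on which $\ev$ is constant. Since $R\rho_*\calo=\calo$, the
class $R\pi_*\ev^*E$ does not change. Normalizing a node adds to this class the
fiber of $E$ at the node, by the normalization sequence. Neither operation
changes the fiber integral $\kappa$, since both the contraction and the
normalization have degree one over every component of every fiber. This proves
(a) and (b). If $d=0$, then $\ev$ factors through $\pi$. So $\kappa=0$, and
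$E_{g,n,0}=E\otimes R\pi_*\calo$, which equals $(1-g)E$ when the curve is fixed.
\qed

\bigskip

\nin {\bf 5. The string equation with coefficients.}
Let $G(z)$ be a polynomial with coefficients in $H^{even}$, or a series in $\s$
of such polynomials. Write $\p'$ for derivatives in $\bt$.

\medskip

{\bf Lemma 2.}
\[ \F_{w\cdot\pi_*G(K)}=-\p'_{[G\cdot(\bt-z)/z]_+}\F_w
-\frac1{2\h}\int_Xe^{v\sigma}G(0)\,t_0^2-\int_{[X_{1,1,0}]}w\,G(\psi_1). \]

\medskip

{\em Proof.} By (i) and Lemma 1(a), the $(g,n,d)$-integral on the left is the
integral against $w\cap[X_{g,n+1,d}]$ of
\[ G\big(\psi_{n+1}-\textstyle\sum_iD_i\big)\ \prod_i\bt(\psi_i-D_i). \]
This is a polynomial in the $D_i$. As $D_iD_j=0$ for $i\ne j$, it equals
\[ G(\psi_{n+1})\prod_i\bt(\psi_i)
+\sum_iD_i\,U_i\prod_{j\ne i}\bt(\psi_j), \]
where $U_i$ is the formal difference quotient
\[ U_i=\frac{G(\psi_{n+1}-D_i)\,\bt(\psi_i-D_i)
-G(\psi_{n+1})\,\bt(\psi_i)}{D_i}. \]
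By (i), the restriction of $U_i$ to $D_i\cong X_{g,n,d}$ is
\[ \frac{G(\psi_i)\,\bt(\psi_i)-G(0)\,\bt(0)}{-\psi_i}=-[G\bt/z]_+(\psi_i). \]
Now sum over $g,n,d$. The terms containing the $D_i$ give
$-\p'_{[G\bt/z]_+}\F_w$. The others give $\p'_G\F_w$, less the contributions of
the two spaces $X_{0,3,0}$ and $X_{1,1,0}$ which are not universal curves. By
Lemma 1(c), these contributions are the two integrals in the statement. \qed

\medskip

{\em Remark.} The choices $G=1$, $G=z$ and $G\in H^2(X)$ give the string,
dilaton and divisor equations.

\bigskip

\nin {\bf 6. Proof of Theorem 1.}

{\em The first step: $v=0$.} Here $\q=\bt-z$ and
$\p_u\ln\D_{u,0}=\F_{w\kappa}$. Apply Lemma 2 with $G=a$. On $X_{1,1,0}$ we have
$w=1$, so the last integral equals $-\frac1{24}\int_Xa\,c_{D-1}$ by (iii). The
other two terms are those of (\ref{low}). Thus
\begin{equation}\label{ueq}
\frac{\p}{\p u}\D_{u,0}
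=\Big(\widehat{a/z}+\frac1{24}\int_Xa\,c_{D-1}\Big)\D_{u,0}.
\end{equation}

{\em The second step: $u=1$.} We use Mumford's formula in the following form,
proved in the Appendix.

\medskip

{\bf Lemma 3.} {\em With $G(z)=z\,(A(z)-\sigma/2)$ and $V$ as in
{\rm (\ref{up})},}
\[ \eta\cap[X_{g,n,d}]=\pi_*G(K)\cap[X_{g,n,d}]
+\tfrac12\,\nu_*\big(V(x,y)\cap\nu^![X_{g,n,d}]\big). \]

\medskip

At fixed $\q$, (\ref{Duv}) gives $\p\bt/\p v=-\sigma(\bt-z)/2$. Therefore
\begin{equation}\label{dv}
\p_v\ln\D_{1,v}=\F_{w\eta}-\p'_{\sigma(\bt-z)/2}\F_w .
\end{equation}
Since $G(0)=0$, Lemma 2 shows that the first term of Lemma 3 contributes
\[ -\p'_{(A-\sigma/2)(\bt-z)}\F_w-\int_{[X_{1,1,0}]}w\,G(\psi_1) \]
to $\F_{w\eta}$. The vector field here and the one in (\ref{dv}) add up to
$-\p'_{A(\bt-z)}=-\p_{A\q}$. On $X_{1,1,0}$ we have $\psi_1^2=0$, so
$G(\psi_1)=-\sigma\psi_1/2$. The factor $\psi_1$ restricts the integral to
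$X\times\{point\}$, where $w=1$. By (iii) the integral equals
$-\frac1{48}\int_X\sigma\,c_D$.

By (ii) and Lemma 1(b), the second term of Lemma 3 contributes
\[ \frac{\h}{2}\ e^{-\F_w}\ (e^{-v\sigma}V)(\p',\p')\ e^{\F_w}. \]
Indeed, non-separating nodes give the second derivatives of $\F_w$, separating
nodes give the products of first derivatives, and in both cases normalization
lowers the total exponent of $\h$ by one. Since
$\p_{\g}=\p'_{e^{-v\sigma/2}\g}$, the operator $(e^{-v\sigma}V)(\p',\p')$ is
$V(\p,\p)$. We have found both terms of (\ref{up}), and so
\begin{equation}\label{veq}
\frac{\p}{\p v}\D_{1,v}
=\Big(\widehat A+\frac1{48}\int_X\sigma\,c_D\Big)\D_{1,v}.
\end{equation}

The operators in (\ref{ueq}) and (\ref{veq}) do not depend on $u$ or $v$. They
are linear in $\s$, so their exponentials are defined on our ring. Taylor's
formula gives
\[ \D_{1,1}=\exp\Big(\widehat A+\frac1{48}\int_X\sigma\,c_D\Big)\
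\exp\Big(\widehat{a/z}+\frac1{24}\int_Xa\,c_{D-1}\Big)\ \D_{0,0}. \]
By (\ref{sdet}), this is Theorem 1. \qed

\bigskip

\nin {\bf 7. Further comments.}

{\em On the scalar factors.} The two factors on the left of Theorem 1 have a
common origin. Both come from the last integral of Lemma 2, that is, from the
absence of a moduli space $X_{1,0,0}$. The choice $G=a$ gives the first, and
$G=z(A-\sigma/2)$ gives the super-determinant.

\medskip

{\em On the cocycle.} On the whole of $X_{1,1,0}$ one has
$w=1+v\psi_1\sum_ls_{l+1}\ch_l(E)$. Had we varied $u$ at $v\ne0$, equation
(\ref{ueq}) would have acquired the extra constant
\[ -\frac{v}{24}\int_Xc_D\ a\sum_ls_{l+1}\ch_l(E). \]
It vanishes for degree reasons without the $S^1$-action, but not in general with
it. This is the term which \cite{CG} computes twice, as a twisted integral and
as the cocycle of the quantization. Along our path it does not occur.

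\medskip

{\em On the ingredients.} The use of $\omega$ without poles at the marked points
follows \cite{Mu,FP}, and the case $G=z^{2m}$ of Lemma 2 appears in the proof of
\cite[Proposition 2]{FP}. The classes $\pi_*(a)$ are the classes $\kappa_{-1}$
of Kabanov and Kimura \cite{KK}, who prove their gluing property. Tonita
\cite{To} also applies several twistings in succession, with the whole of
$\cc(E_{g,n,d})$ as one of them. Lemma 3 is Mumford's calculation \cite{Mu} with
coefficients in $E$. An equivalent formula, and the behavior of $E_{g,n,d}$ in
Lemma 1, are in \cite{CG}. What we have not found in the literature is the proof
by factoring $\cc(E_{g,n,d})$ itself, with Lemma 2 for arbitrary $G$ in place of
the term-by-term comparison.

\section*{Appendix. Mumford's formula}

Put
\[ \tau(z)=\frac{z}{e^z-1}=1+z\Big(\beta(z)-\frac12\Big),\qquad
\beta(z)=\sum_{m>0}\frac{B_{2m}}{(2m)!}\,z^{2m-1}, \]
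and $P(x,y)=(\beta(x)+\beta(y))/(x+y)$. We claim that for every algebraic cycle
$\xi$ on $X_{g,n,d}$,
\begin{equation}\label{mum}
\ch(E_{g,n,d})\cap\xi=\pi_*\big(\ch(E)\,\tau(K)\cap\pi^*\xi\big)
+\tfrac12\,\nu_*\big(\ch(E)\,P(x,y)\cap\nu^!\xi\big).
\end{equation}
The equivariant version is the ordinary one multiplied by $e^\lambda$. To obtain
Lemma 3, take $\xi=[X_{g,n,d}]$, multiply the part of codimension $k$ by $s_k$
and sum over $k$. The term $1$ of $\tau$ gives $\kappa$, the rest of $\tau$
gives $\pi_*G(K)$, and $P$ gives $V$.

Both sides of (\ref{mum}) commute with proper push-forward of $\xi$. By
\cite[Proposition 2.6]{V}, Chow's lemma and resolution of singularities, every
integral closed substack is the image of a generically finite map from a
projective manifold. So it is enough to treat a family $\pi:C\to S$ over a
projective manifold, with $\xi=[S]$. The Grothendieck -- Riemann -- Roch theorem
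for projective local complete intersection morphisms \cite[Theorem 18.3]{Fu}
states that
\[ \ch(R\pi_*E)\cap[S]=\pi_*\big(\ch(E)\,\Tdv(\Omega_\pi)\cap[C]\big). \]
Here $\Omega_\pi$ is the sheaf of relative differentials, and $\Tdv$ is the
multiplicative class equal to $\tau(c_1)$ on line bundles.

Embed the fibers by a high power of an ample bundle. The family, together with
the class of $\Omega_\pi$, is then pulled back from the universal family
$C'\to S'$ of embedded nodal curves with $H^1(\calo(1))=0$. The base $S'$ is
open in a Hilbert scheme and smooth over ${\mathfrak M}_g$. Hence $C'$ is
smooth, and the nodes form a submanifold $j:Z\subset C'$ of codimension $2$
whose conormal bundle has Chern roots $x,y$ (see \cite[Section 1]{FP}). Since
$\pi$ is flat, $j^![C]$ lifts to $\nu^![S]$ on the double cover which orders the
branches. This cover accounts for the factor $\frac12$, and (\ref{mum}) reduces
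to the following identity on $C'$:
\begin{equation}\label{todd}
\Tdv(\Omega_\pi)=\tau(K)+j_*P(x,y).
\end{equation}

There is an exact sequence $0\to\Omega_\pi\to\omega\to\omega|_Z\to0$. The
residue trivializes $\omega$ on the double cover of $Z$, so $j^*K=0$.
Riemann -- Roch for the embedding $j$ \cite[Theorem 15.2]{Fu} now gives
\[ \ch(\Omega_\pi)=e^K+j_*\,\frac{e^x+e^y-e^{x+y}-1}{xy}. \]
Read degree by degree, this determines every additive class of $\Omega_\pi$. In
particular,
\[ \ln\Tdv(\Omega_\pi)=\ln\tau(K)
+j_*\Big(\frac1{xy}\ln\frac{\tau(x)\tau(y)}{\tau(x+y)}\Big). \]
The ratio under the logarithm is
\[ \frac{xy}{x+y}\Big(1+\frac1{e^x-1}+\frac1{e^y-1}\Big)=1+xy\,P(x,y). \]
By the self-intersection formula $(j_*b)^k=j_*(b^k(xy)^{k-1})$, exponentiation
gives $\Tdv(\Omega_\pi)=\tau(K)\,(1+j_*P)$. As $j^*K=0$, this is (\ref{todd}).
\qed

\end{document}
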